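\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\UC}{\textsc{Uncrossable Cover}}
\newcommand{\SND}{\textsc{Survivable Network Design}}

\begin{document}

\title{Exact covering of uncrossable families \\ for connectivity augmentation with few terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raising the edge-connectivity of prescribed pairs of terminals by one, at minimum cost, is the basic step of survivable network design. It is a special case of covering an uncrossable family of sets by links. We show that the covering problem is fixed-parameter tractable in the number $k$ of minimal sets of the family. The algorithm is deterministic, runs in $O^*(2^{O(k^3)})$ time, and allows arbitrary nonnegative costs and any number of links in the solution. Algorithms of this kind were known only for subclasses, such as proper families and symmetric crossing families. It follows that edge- and element-connectivity \SND\ are fixed-parameter tractable in the number of terminals, for arbitrary demands, whenever the existing network misses each demand by at most one.
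\end{abstract}

\section{Introduction}

In the \SND\ problem we are given a network, a set of links that can be bought, and a demand $d(s,t)$ for each pair of terminals. We look for a cheapest set of links whose addition provides $d(s,t)$ edge-disjoint paths between every pair $s,t$. Williamson, Goemans, Mihail and Vazirani~\cite{WGMV} approached the problem by raising the connectivity one unit at a time. They observed that the cuts to be repaired in one such step form an \emph{uncrossable} family, and gave a $2$-approximation for covering any family of this kind. Uncrossable families have been a standard abstraction in network design ever since. They include the families behind Steiner trees, Steiner forests, $T$-joins, tree and cactus augmentation, and the Steiner versions of augmentation~\cite{RZZ,HZ}.

The oldest exact result in the area is the algorithm of Dreyfus and Wagner~\cite{DW}, which finds a minimum Steiner tree on $k$ terminals in $O^*(3^k)$ time.\footnote{The $O^*$ notation suppresses polynomial factors.} Feldmann, Mukherjee and van Leeuwen~\cite{FML} showed that \SND\ is fixed-parameter tractable in the number of links of the solution, and left the parameterization by the number of terminals open. For $2$-connectivity, Bansal, Cheriyan, Grout and Ibrahimpur~\cite{BCGI} gave a randomized $n^{O(k)}$ algorithm for unit costs. Any bounded system of disjoint paths can now be routed at minimum cost in polynomial time~\cite{ZX}, but that problem is W[1]-hard and the exponent grows with the number of paths. Augmenting the \emph{global} connectivity is fixed-parameter tractable in the number of added links, by results of Marx and V\'egh~\cite{MV} and of Korhonen and Thorup~\cite{KT}.

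The work closest to ours extends the Dreyfus--Wagner algorithm to particular uncrossable families. Basavaraju et al.~\cite{Bas} reduce the augmentation of global edge-connectivity by one to a Steiner tree problem in a graph whose vertices are the links. This makes the problem tractable in the number of minimal tight cuts; see also~\cite[Section 8]{CTZ}. Nutov~\cite{Nut} treats symmetric crossing families, and directed covers of intersecting families, by reductions to Steiner tree problems. Nutov and Vaknin~\cite{NV} treat the proper families of Goemans and Williamson~\cite{GW}. In all these cases one auxiliary graph describes the whole instance. With general demands every pair of terminals has its own residual digraph, and a solution is a union of augmenting paths in different digraphs. This resembles \textsc{Directed Steiner Network}, which is W[1]-hard~\cite{GNS}.

We consider all uncrossable families at once. A family $\F$ of nonempty proper subsets of a finite set $V$ is \textbf{uncrossable} if for all $X,Y\in\F$
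$$
   X\cap Y,\ X\cup Y\in\F \qquad\mbox{or}\qquad X\setminus Y,\ Y\setminus X\in\F .
$$
Its inclusion-minimal members are its \textbf{cores}. A set $Z$ \textbf{splits} a set $e$ if $e$ meets both $Z$ and $V\setminus Z$. A collection $J$ of subsets of $V$ is a \textbf{cover} if every member of $\F$ splits some set in $J$.

\medskip
\noindent \UC. The input consists of:\\
(i) an uncrossable family $\F$ on $V$, given by an oracle that tells whether a collection of sets is a cover,\\
(ii) a collection $E$ of subsets of $V$ of size at least two, called links,\\
(iii) a nonnegative cost $c(e)$ for each link $e\in E$.\\
The task is to find a cover $J\subseteq E$ of minimum cost, or to report that there is none.

\begin{theorem}\label{th:main}
\UC\ can be solved by a deterministic algorithm in $O^*(2^{O(k^3)})$ time and polynomial space, where $k$ is the number of cores of $\F$.
\end{theorem}

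An oracle call counts as one step, and costs are only added and compared. The oracle is implied by the usual assumption of primal-dual algorithms, that the minimal members not covered by a given set of edges can be computed. A solution may contain any number of links, and links may have more than two ends. For the subclasses above the earlier algorithms are single-exponential, and remain faster than ours.

Theorem~\ref{th:main} answers the question about the number of terminals for augmentation by one, with arbitrary and non-uniform demands. It does not settle the case in which some demand exceeds the existing connectivity by two or more.

Section~\ref{sec:alg} gives the algorithm. We guess a small labeled forest and embed it by dynamic programming, a scheme familiar from Steiner problems~\cite{DW,FM}, and we use auxiliary graphs on the links in the spirit of~\cite{Bas,Nut}. Two facts make this work for every uncrossable family. First, an optimal cover can be traced by fewer than $2k$ paths that form a forest, and all remaining interaction between the paths is determined by the \emph{types} of their last vertices. Second, these types have VC-dimension less than $2k$, so there are few of them. Section~\ref{sec:apps} derives the results for edge-connectivity, element-connectivity and vertex costs, and recalls why they do not extend to vertex-connectivity.

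\section{The algorithm and its correctness}\label{sec:alg}

We assume that $\F$ is nonempty. We will use two elementary facts repeatedly. A laminar family of distinct nonempty subsets of a $k$-element set has fewer than $2k$ members. Also, no member $Z$ of an uncrossable family splits a core $C$, since otherwise $C\cap Z$ or $C\setminus Z$ would be a smaller member. In particular the cores are pairwise disjoint.

\paragraph{Terminals and traces.}
Adding to $\F$ the complements of its members does not change the covers. The family stays uncrossable, because complementing $X$ or $Y$ only permutes the two alternatives of the definition, up to complements. At most one new core appears. Indeed, if $C$ and $D$ were two cores of the enlarged family and neither belonged to $\F$, then $V\setminus C$ and $V\setminus D$ would be members of $\F$ with union $V$, and their differences $D$ and $C$ would belong to $\F$ after all. So from now on $\F$ is closed under complements.

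A set is now split by every member if and only if it meets every core. We start with $T=V$ and delete vertices from $T$ for as long as $\{T\}$ remains a cover. The final set $T$ has exactly one vertex in each core. We call its elements \textbf{terminals} and put $k=|T|$. The \textbf{trace} of a member $Z$ is $Z\cap T$, which is a nonempty proper subset of $T$.

For a trace $R$, let $U(R)$ be the union of all members with trace $R$. For $x\in U(R)$, let $M(R,x)$ be the intersection of all members with trace $R$ that contain $x$.

\begin{lemma}\label{lem:ring}
(a) If $X,Y\in\F$ and $X\cap T\subseteq Y\cap T$, then $X\cap Y$ and $X\cup Y$ are members.\\
(b) $U(R)$ is a member with trace $R$. It contains every member whose trace is a subset of $R$.\\
(c) $M(R,x)$ is a member with trace $R$. It is contained in every member that contains $R\cup\{x\}$.
\end{lemma}

\begin{proof}
In (a) the set $X\setminus Y$ has no terminal, so it is not a member and the first alternative must hold. Hence the members with trace $R$ are closed under union and intersection, which gives the first claims of (b) and (c). If a member $Y$ has its trace inside $R$, then $Y\cup U(R)$ is a member with trace $R$, so $Y\subseteq U(R)$. If a member $Z$ contains $R\cup\{x\}$, then $Z\cap M(R,x)$ is a member with trace $R$ that contains $x$, so $M(R,x)\subseteq Z$.
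\end{proof}

These sets can be computed with the oracle. Let $R$ be a nonempty proper subset of $T$ and let $A,B\subseteq V$. Every member splits $T$, and $\F$ is closed under complements. So some member with trace $R$ contains $A$ and avoids $B$ if and only if the two sets $R\cup A$ and $(T\setminus R)\cup B$ do not form a cover. Taking $|A|,|B|\le 1$, we can test whether $R$ is a trace, whether $x\in U(R)$, and whether $y\in M(R,x)$.

\paragraph{Types.}
The \textbf{type} of a vertex $v$ is the set of traces $R$ with $v\in U(R)$. A priori there could be doubly exponentially many types.

\begin{lemma}\label{lem:types}
The vertices of $V$ have at most $2^{2k^2}$ different types.
\end{lemma}

\begin{proof}
Suppose that the types shatter the traces $R_1,\ldots,R_d$. This means that, for $X_i=U(R_i)$, all $2^d$ cells of the Venn diagram of $X_1,\ldots,X_d$ are nonempty. Let $\G_i$ consist of those members of $\F$ that are unions of cells of the Venn diagram of $X_1,\ldots,X_i$. The family $\G_i$ is uncrossable and has $X_i$ as a member. Choose a core $C_i$ of $\G_i$ with $C_i\subseteq X_i$.

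Let $j<i$. Then $C_j\in\G_i$, so $C_j$ does not split $C_i$. Hence $C_i$ is contained in $C_j$ or is disjoint from it, and the traces of $C_1,\ldots,C_d$ form a laminar family. These traces are distinct. For if $C_j\cap T=C_i\cap T$, then $C_j\cap T\subseteq R_i$, and Lemma~\ref{lem:ring}(b) gives $C_j\subseteq X_i$. This is impossible, because $C_j$ is a nonempty union of cells of $X_1,\ldots,X_j$, and $X_i$ splits each of these cells. Therefore $d<2k$.

By the Sauer--Shelah lemma~\cite{Sauer,Shelah}, a family of subsets of an $N$-element set that shatters no set of size greater than $d$ has at most $\sum_{i\le d}\binom{N}{i}\le (N+1)^d$ members. There are $N<2^k$ traces, and the bound follows.
\end{proof}

\paragraph{Walks of links.}
Let $E^+$ consist of the links in $E$ and of all singletons $\{v\}$, $v\in V$. We regard the singletons as links of cost zero; they are never split. For a trace $R$ we define a digraph $D_R$ with vertex set $E^+$. It has an arc from $e$ to $f$ if $e\cap f\neq\emptyset$, or if $f$ meets $M(R,x)$ for some $x\in e\cap U(R)$.

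\begin{lemma}\label{lem:walk}
Let $Z$ be a member that contains $R$, and let $e_0,\ldots,e_m$ be a walk in $D_R$ none of whose links is split by $Z$. If $e_0\subseteq Z$, then $e_i\subseteq Z$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that $e_i\subseteq Z$. By Lemma~\ref{lem:ring}(c), $Z$ contains $M(R,x)$ for every $x\in e_i\cap U(R)$. So $e_{i+1}$ meets $Z$. It is not split, hence it lies in $Z$.
\end{proof}

\paragraph{Patterns.}
A \textbf{pattern} is a forest with at most $5k$ nodes. Each edge is oriented and is labeled by a trace. Each node is labeled by a terminal, or is labeled by the type of some vertex, or has no label. A \textbf{realization} of the pattern makes the following choices.

\medskip
\noindent (a) To each node $a$ it assigns a link $\varphi(a)\in E^+$. If $a$ is labeled by a terminal $t$, then $\varphi(a)=\{t\}$. If $a$ is labeled by a type, then $\varphi(a)=\{v\}$ for a vertex $v$ of that type.

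\noindent (b) To each edge from $a$ to $b$ with label $R$ it assigns a walk in $D_R$ from $\varphi(a)$ to $\varphi(b)$, with at least one arc.
\medskip

The \textbf{weight} of the realization is the sum of the costs of the links $\varphi(a)$ and of the interior links of the walks, counted with multiplicity. The set of links that it uses costs at most its weight.

A realization of minimum weight is found in polynomial time. Let $\delta_R(e,f)$ be the least total cost of the interior links of a walk from $e$ to $f$ in $D_R$. These values are obtained by shortest path computations. Root each tree of the pattern. For a node $a$ and a link $e$ permitted by its label, the least weight of a realization of the subtree of $a$ with $\varphi(a)=e$ is
$$
   W(a,e)=c(e)+\sum_{b\ \mathrm{child\ of}\ a}\ \min_{f}\ \big(\delta_{ab}(e,f)+W(b,f)\big).
$$
Here $f$ ranges over the links permitted at $b$. If the edge between $a$ and $b$ has label $R$, then $\delta_{ab}(e,f)$ stands for $\delta_R(e,f)$ or $\delta_R(f,e)$, according to its orientation.

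\paragraph{The algorithm.}
For every pattern that has a realization, compute one of minimum weight, and ask the oracle whether the links of $E$ that it uses form a cover. Return the cheapest cover found. If none is found, report that there is no cover.

The algorithm returns only covers. Its correctness therefore follows from the next lemma, applied to an optimal cover.

\begin{lemma}\label{lem:main}
For every cover $I\subseteq E$ there is a pattern such that\\
(i) some realization has weight at most the cost of $I$, and\\
(ii) the links used by every realization form a cover.
\end{lemma}

\begin{proof}
We grow a forest $\Gamma$ in rounds, and every node of $\Gamma$ carries a link. We also maintain a partition of $T$ into \textbf{blocks}. Each node is \textbf{owned} by one block, and all nodes of a component of $\Gamma$ have the same owner. When blocks are merged, the new block owns all their nodes. Some nodes are marked as \textbf{heads}. A head carries a singleton, whose element we call its vertex.

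Initially the blocks are the singletons of $T$, and $\Gamma$ consists of $k$ isolated nodes, which carry the links $\{t\}$, $t\in T$. The block $\{t\}$ owns the node that carries $\{t\}$. There are no heads, and all links of $I$ are \emph{unused}.

Call a trace $R$ \textbf{live} if it is a union of blocks and, for every head owned by a block inside $R$, the vertex of that head lies in $U(R)$. As long as there is a live trace, we perform the following round.

\medskip
\noindent\emph{Step 1.} Choose an inclusion-minimal live trace $R$, and merge the blocks inside $R$ into the single block $R$.

\smallskip
\noindent\emph{Step 2.} Form a digraph whose vertices are the nodes of $\Gamma$ and the unused links of $I$, with an arc wherever $D_R$ has an arc between the corresponding links. Call a vertex of this digraph a \emph{target} if it is a node owned by a block other than $R$, or if its link is not contained in $U(R)$. Take a path with the fewest arcs from a node owned by $R$ to a target. It may have no arcs. Its interior vertices are unused links.

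\smallskip
\noindent\emph{Step 3.} If the path ends at a node owned by another block $B$, add the path to $\Gamma$ and merge $R$ with $B$. Otherwise its last link contains a vertex $h\notin U(R)$. In that case extend the path by a new head that carries $\{h\}$, and add the extended path to $\Gamma$. In both cases the new nodes are owned by the block that contains $R$, and the links of $I$ that became nodes are no longer unused. The new edges are oriented along the path and labeled by $R$.
\medskip

\emph{The path in Step 2 exists.} Suppose that no target is reachable from the nodes owned by $R$. Then the links of all reachable vertices lie in $U(R)$. Let $X$ be the union of the sets $M(R,x)$ over all elements $x$ of these links. By Lemma~\ref{lem:ring}, $X$ is a member, so it splits some link $f\in I$. The link $f$ is unused or is carried by a node, so it occurs in the digraph. It meets one of the sets $M(R,x)$, and so it is reachable. But then $f\subseteq X$, because $y\in M(R,y)$ for every $y\in f$. This is a contradiction.

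\emph{The pattern.} Each round adds to $\Gamma$ a path with at least one edge and with new interior nodes. The path either ends at a new node or joins nodes of two different blocks, which lie in different components. So $\Gamma$ remains a forest, and all nodes of a component keep a common owner.

After a trace $R$ has been chosen it stays inside one block, so every trace chosen later contains $R$ or is disjoint from it. Moreover $R$ is never live again: either it is a proper subset of a block, or it owns a head whose vertex is outside $U(R)$. The chosen traces thus form a laminar family of distinct sets, and there are fewer than $2k$ rounds.

Keep the $k$ initial nodes of the final forest, and the first and last node of the path of each round. These are at most $5k$ nodes, and they include all heads. Every other node has degree two and lies on the path of a single round; we suppress it. Label each initial node by its terminal, and each head by the type of its vertex. The result is a pattern. The links carried by the nodes of $\Gamma$ give a realization of it, in which each link of $I$ occurs at most once and all other links are singletons. This proves (i).

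\emph{Every realization is a cover.} Fix any realization $\varphi$ of this pattern, and suppose that a member $Z$ splits none of its links. We replay the rounds and prove the following \textbf{invariant}: for every block $B$, the member $Z$ does not split the set
$$
   B\ \cup\ \bigcup\,\{\varphi(a): a\mbox{ is a node of the pattern currently owned by }B\}.
$$
The invariant holds initially. It and the assumption on $Z$ are both unaffected if we replace $Z$ by its complement, which we will do freely.

Consider Step 1 of a round with trace $R$. It suffices to show that $Z$ does not split $R$, so suppose that it does. By uncrossability, $U(R)\cap Z$ or $U(R)\setminus Z$ is a member. After complementing $Z$ if necessary, $Y=U(R)\cap Z$ is a member. Its trace $R'=R\cap Z$ is a proper subset of $R$, and by the invariant it is a union of blocks. Take any head $a$ owned by a block inside $R'$. Let $h$ be its vertex in $\Gamma$ and let $\varphi(a)=\{v\}$, so that $v$ and $h$ have the same type. Since $R$ is live, $h\in U(R)$, and therefore $v\in U(R)$. The invariant gives $v\in Z$. Hence $v\in Y\subseteq U(R')$, and therefore $h\in U(R')$. This shows that $R'$ is live, contrary to the minimality of $R$. So the invariant survives Step 1.

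For Step 3 we may now assume that $R\subseteq Z$. The path added in this round corresponds to a directed path of the pattern whose edges are all labeled by $R$. The walks that realize these edges concatenate to a walk in $D_R$. Its first link is $\varphi(a)$ for a node $a$ owned by $R$, and this link lies in $Z$ by the invariant. By Lemma~\ref{lem:walk}, all links of the walk lie in $Z$. This takes care of the new nodes. If the path ends at a node of another block $B$, then the link assigned to that node lies in $Z$. By the invariant, so do $B$ and the links assigned to all its nodes. So the invariant survives Step 3.

Finally, consider the state after the last round. By the invariant, the trace $R=Z\cap T$ is a union of blocks. Every head owned by a block inside $R$ is realized by a vertex of $Z$, and $Z\subseteq U(R)$. The vertex of that head in $\Gamma$ has the same type, so it also lies in $U(R)$. Hence $R$ is live. But the rounds ended because no trace was live. This contradiction proves (ii).
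\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Only the time and space bounds remain. We partition $V$ into types by running through the subsets of $T$, in $O^*(2^k)$ time and polynomial space, and we represent each type by one of its vertices. There are $k^{O(k)}$ forests with at most $5k$ nodes, and $2^{O(k^2)}$ ways to orient and label their edges. By Lemma~\ref{lem:types} there are at most $(1+k+2^{2k^2})^{5k}$ ways to label their nodes. So there are $2^{O(k^3)}$ patterns. They are processed one at a time, each in polynomial time, including the construction of the digraphs $D_R$ for its edge labels.
\end{proof}

\noindent\textbf{Fewer types.} The edge labels of the pattern in Lemma~\ref{lem:main} come from a laminar family on $T$, and there are only $k^{O(k)}$ such families. If the vertices have $\tau$ different types, it is therefore enough to try $(k\tau)^{O(k)}$ patterns. Any improvement of Lemma~\ref{lem:types}, in general or for a particular class of families, speeds up the algorithm accordingly.

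\section{\SND\ and variants}\label{sec:apps}

We turn to the consequences for network design. Throughout, $G$ is the existing network and is available at no cost. The demands are arbitrary nonnegative integers. We say that an instance has \textbf{gap one} if $G$ already provides at least $d(s,t)-1$ disjoint paths between every two terminals $s$ and $t$, in the relevant sense of disjointness.

It is convenient to let $G$ be a hypergraph, with parallel hyperedges allowed. Paths are edge-disjoint if they share no hyperedge. By Menger's theorem, the maximum number of such paths between $s$ and $t$ is the minimum number of hyperedges split by a set that separates $s$ from $t$. It is computed by a maximum flow.

\begin{theorem}\label{th:edge}
Edge-connectivity \SND\ with gap one and $k$ terminals can be solved deterministically in $O^*(2^{O(k^3)})$ time and polynomial space, in graphs and in hypergraphs.
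\end{theorem}

\begin{proof}
For $Z\subseteq V$, let $w(Z)$ be the number of hyperedges of $G$ split by $Z$. Let $r(Z)$ be the largest demand of a pair split by $Z$, or $0$ if there is no such pair. Gap one means that $r(Z)-w(Z)\le1$ for all $Z$. Let $\F$ be the family of sets for which equality holds. By Menger's theorem, a set of links meets all demands if and only if it covers $\F$. So the oracle is implemented by maximum flow computations.

The family $\F$ is uncrossable~\cite{WGMV}; we recall the argument. The function $r$ is weakly supermodular~\cite{GGPSTW}, that is,
$$
  r(X)+r(Y)\le\max\{\,r(X\cap Y)+r(X\cup Y),\ \ r(X\setminus Y)+r(Y\setminus X)\,\}.
$$
The function $w$ is symmetric and submodular, so $w(X)+w(Y)$ is at least $w(X\cap Y)+w(X\cup Y)$ and at least $w(X\setminus Y)+w(Y\setminus X)$. Hence, for $X,Y\in\F$, the values of $r-w$ on one of these two pairs of sets add up to at least $2$. Both sets of that pair are then in $\F$.

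Every member of $\F$ contains a terminal and the cores are disjoint, so there are at most $k$ cores. Theorem~\ref{th:main} applies.
\end{proof}

The proof shows that the parameter can be taken to be the number of minimal deficient cuts. This number may be much smaller than the number of terminals. When links have two ends, it is also at most twice the number of links in any feasible solution, since every core contains an end of such a link.

In the element-connectivity version, the paths between $s$ and $t$ may share terminals, but they may share neither edges nor non-terminal vertices.

\begin{theorem}\label{th:element}
Element-connectivity \SND\ with gap one and $k$ terminals can be solved deterministically in $O^*(2^{O(k^3)})$ time and polynomial space.
\end{theorem}

\begin{proof}
We pass to a hypergraph $H$. For each non-terminal $v$ and each edge or link $e$ incident with $v$, create a new vertex, called a port, and make it the end of $e$ in place of $v$. The vertices of $H$ are the terminals and the ports. Its hyperedges are the edges of $G$ and, for each non-terminal $v$, the set of all ports of $v$.

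Let $J$ be any set of links. In $H+J$, a port lies only in the hyperedge of its vertex and possibly in its own edge or link. So a path between terminals that passes through a port uses both. It follows that element-disjoint paths between terminals in $G+J$ correspond to edge-disjoint paths in $H+J$. The new instance has the same terminals, has gap one, and has the same feasible sets of links. Theorem~\ref{th:edge} applies.
\end{proof}

Links with more than two ends also let us charge for vertices. Suppose that some non-terminals are isolated in $G$ and must be bought before the links incident with them can be used. Replace each of them by its ports, as above, and offer the set of these ports as one more link, at the price of the vertex. With gap one, a choice of links and vertices fails exactly when some deficient cut splits none of them. So Theorems~\ref{th:edge} and~\ref{th:element} hold with such vertex costs as well.

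The remaining standard notion is vertex-connectivity, and there the analogous statement fails unless FPT $=$ W[1]. This follows from a reduction of Lando and Nutov~\cite{LN}, which we recall. Take an instance of \textsc{Directed Steiner Network} on an $n$-element vertex set $N$. Let $G$ consist of a clique on $N$, a clique on a copy $N'$, and the edges $vv'$ for $v\in N$. An arc $(u,v)$ becomes a link $uv'$ of the same cost. A requested pair $(s,t)$, with $s\ne t$, becomes a demand of $n+1$ between $s$ and $t'$. The graph $G$ has $n$ internally disjoint paths between $s$ and $t'$. Deleting a separator of size $n$ leaves the two cliques $S$ and $(N\setminus S)'$, where $S$ can be any subset of $N$ with $s\in S$ and $t\notin S$. A link joins these two cliques exactly when its arc leaves $S$. So the demand is met if and only if the chosen arcs contain a directed path from $s$ to $t$. \textsc{Directed Steiner Network} is W[1]-hard in the number of pairs~\cite{GNS}, and hence so is vertex-connectivity \SND\ with gap one.

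Two questions remain open. The first is whether Theorem~\ref{th:main} holds with running time $O^*(2^{O(k)})$. The second is whether Theorem~\ref{th:edge} extends to every bounded gap. Our proof uses gap one in an essential way, since it relies on a single link being enough to repair a deficient cut.

\end{document}
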